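# The degrees of freedom of X networks by Lagrange interpolation

Claude

*Autonomous unpublished manuscript*

## Abstract

Cadambe and Jafar proved that the time-varying $M\times N$ X network has $MN/(M+N-1)$ degrees of freedom. We give a short proof that uses no asymptotic alignment, no generic-rank lemma and no Diophantine approximation. Each transmitter sends values of a polynomial of degree less than $N$. Over suitably matched time slots, each receiver sees a polynomial of degree less than $M+N-1$, and interpolates it. The same identity gives the sum capacity to within $O(1)$, for all $M$ and $N$, when the fading density is bounded.

## 1. The theorem and its earlier proofs

There are $M$ transmitters and $N$ receivers, each with one antenna. Transmitter $i$ has a uniformly distributed message $W_{ji}$ for each receiver $j$. In slot $t$, receiver $j$ observes

$$Y_j(t)=\sum_{i=1}^M H_{ji}(t)X_i(t)+Z_j(t).$$

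The noises are i.i.d. standard complex Gaussians. The messages, the noises and the channel process are mutually independent. Every node knows the matrices $H(t)=(H_{ji}(t))$ causally, and the average total transmit power is at most $\rho$. As in [1], the gains satisfy

$$0<a\le |H_{ji}(t)|\le b<\infty .$$

Let $C(\rho)$ be the sum capacity, and put

$$T=M+N-1 .$$

**Theorem 1 (Cadambe–Jafar).** *Suppose that the matrices $H(t)$ are i.i.d., or more generally stationary and ergodic, and that $H(t)$ has a density $p$. Then*

$$\lim_{\rho\to\infty}\frac{C(\rho)}{\log\rho}=\frac{MN}{M+N-1}.$$

Having a density is what "drawn from a continuous distribution" means in [1], whose rank lemma uses the fact that sets of measure zero have probability zero. We assume no symmetry, smoothness or boundedness of $p$, and no independence between links. The proofs also apply to real channels, with $\frac12\log\rho$ in place of $\log\rho$.

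### Earlier proofs

The upper bound is short, and the difficulty lies in achievability.

The proof in [1] takes as beamforming vectors all monomials of bounded degree in $\Gamma=(M-1)(N-1)$ channel ratios, over blocks of $N(n+1)^\Gamma+(M-1)n^\Gamma$ slots. It checks that the interference spaces nearly coincide and that the desired and interfering monomials are distinct. It proves by induction that matrices of distinct monomials are almost surely invertible. Finally it lets $n\to\infty$.

The simplest proof I know of for general $M,N$ is the streamlined form of this argument in [2, 3], where all transmitters use the same monomial space for a given receiver. It has the same steps. Real interference alignment [4] treats almost all constant channels. It keeps the monomials and replaces the rank lemma by a Khintchine–Groshev theorem.

Ergodic alignment, due to Nazer, Gastpar, Jafar and Vishwanath [5], avoids monomials by matching time slots whose channels fit together. Their X-network scheme assumes uniform phases and covers two receivers. Akhlaghi and Maddah-Ali [6] analyse slot matching with fixed precoders for the $2\times2$ network.

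### What is new

1. **Exact alignment in $M+N-1$ slots, for all $M$ and $N$** (Section 2). For gains of the form $c_{ji}/(x+i+j)$, one Lagrange interpolation both removes the interference and separates the desired symbols. This replaces the monomial construction, the distinctness check and the rank lemma.

2. **Almost all slots can be matched into this pattern, whatever the density** (Section 3). For large $x$ the pattern asks only for small dilations of the channel matrix, and a small dilation barely changes a density. This replaces the symmetry assumption of ergodic alignment.

The identity also gives the following sharper result, which is not needed for Theorem 1.

**Theorem 2.** *Suppose that for every $t$ the conditional law of $H(t)$ given $H(1),\dots,H(t-1)$ has a density bounded by a constant $\beta$. Stationarity is not required. Then*

$$C(\rho)=\frac{MN}{M+N-1}\log\rho+O(1)\qquad(\rho\to\infty).$$

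In [1] an $O(1)$ approximation is obtained when $M=2$ or $N=2$. To my knowledge, Theorem 2 is new for $M,N\ge3$.

The idea of matching quantized channel states comes from [5]. The algebra of Section 2 is of the Cauchy–Vandermonde type used in cross-subspace alignment for private information retrieval and coded computing [7, 8]. There the designer chooses the Cauchy coefficients, whereas here we find them in the fading. The converse in Section 4 is that of [1], written out for completeness.

## 2. The interpolation identity

Suppose transmitter $i$ holds one symbol $s_{ji}\in\mathbb C$ for each receiver $j$. It forms the polynomial $f_i$ of degree less than $N$ with

$$f_i(-i-j)=s_{ji}\qquad(j=1,\dots,N).$$

Call $x_1,\dots,x_T\in\mathbb C$ *nodes* if they are distinct and no $x_k+i+j$ is zero. Imagine $T$ noiseless slots. In slot $k$, the gain from transmitter $i$ to receiver $j$ is $c_{ji}/(x_k+i+j)$, and transmitter $i$ sends $f_i(x_k)$. Receiver $j$ then observes $F_j(x_1),\dots,F_j(x_T)$, where

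$$F_j(x)=\sum_{i=1}^M\frac{c_{ji}\,f_i(x)}{x+i+j}.$$

**Lemma.** *There are numbers $u_{jik}$, depending only on the nodes, such that for all matrices $c$ and all symbols,*

$$\sum_{k=1}^T u_{jik}\,F_j(x_k)=c_{ji}\,s_{ji}. \tag{1}$$

*Proof.* Let $q_j(x)=\prod_{m=1}^M(x+m+j)$. Then $q_jF_j$ is a polynomial of degree at most $(N-1)+(M-1)=T-1$. Its value at $x=-i-j$ is $c_{ji}s_{ji}\prod_{m\ne i}(m-i)$. Lagrange's formula expresses this value through the values at the $T$ nodes. This gives (1) with

$$u_{jik}=\frac{q_j(x_k)}{\prod_{m\ne i}(m-i)}\;\prod_{l\ne k}\frac{-i-j-x_l}{x_k-x_l}. \tag{2}$$

∎

So $T$ such slots carry $MN$ symbols, provided all $c_{ji}\neq0$. It remains to find such slots in the actual channel.

## 3. Achievability

Fix $0<\varepsilon<1$.

**Step 1: choose the nodes.** Take $x_k=L+k$ with $L>0$ large. Let $G_k$ be the map that multiplies entry $(j,i)$ of a matrix by $(x_k+i+j)/L$. These factors exceed $1$ and tend to $1$ as $L\to\infty$.

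Let $p_k$ be the density of $G_kH(t)$. Then $p_k\to p$ in $L^1$ as $L\to\infty$. Indeed, this is clear for continuous functions of compact support, these are dense in $L^1$, and the change of variables $p\mapsto p_k$ preserves $L^1$ distances. We can therefore fix $L$, independently of $\rho$, so that

$$g=\min(p_1,\dots,p_T)\quad\text{satisfies}\quad\int g>1-\varepsilon .$$

**Step 2: match the slots.** Fix $\rho$. All the matrices $G_kH(t)$ lie in a bounded set of matrices whose entries have modulus at least $a$. Partition this set into finitely many Borel cells $Q$, within each of which every entry varies by at most $\rho^{-1/2}$. Pick a matrix $c^Q$ in each cell.

Give cell $Q$ its own list of $\lfloor(1-\varepsilon)\,n\int_Q g\rfloor$ codeword positions. For large $n$, the total number $B$ of positions satisfies

$$(1-\varepsilon)^2n\le B\le n .$$

Transmit in $T$ rounds of $n$ slots each, restarting all the lists in every round. In round $k$, a slot with $G_kH(t)\in Q$ *serves* the next position on the list of $Q$. If that list is exhausted, the slot is idle. Every node can follow this rule causally.

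By the law of large numbers (or the ergodic theorem), the fraction of slots of round $k$ with $G_kH(t)\in Q$ tends in probability to $\int_Qp_k\ge\int_Qg$. So, with probability tending to $1$ as $n\to\infty$, every position is served once in every round. A slot that serves a position of $Q$ in round $k$ satisfies

$$\left|H_{ji}(t)-\frac{L\,c^Q_{ji}}{x_k+i+j}\right|\le\rho^{-1/2}\qquad\text{for all } i,j. \tag{3}$$

Up to this error, each position sees the $T$ slots of Section 2, with $c=Lc^Q$.

**Step 3: code against the noise.** Encode $W_{ji}$ as a codeword $\mathbf s_{ji}\in\mathbb C^B$. For each position, transmitter $i$ forms $f_i$ from its $N$ symbols at that position. It sends $f_i(x_k)$ in the slot that serves the position in round $k$.

Let $\mathbf X_{ik}\in\mathbb C^B$ be the vector of these values $f_i(x_k)$. It is a fixed linear combination of $\mathbf s_{1i},\dots,\mathbf s_{Ni}$. So there is an $\alpha>0$, independent of $\rho$ and $n$, such that codewords of Euclidean norm at most $\alpha\sqrt{B\rho}$ give

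$$\sum_i\|\mathbf X_{ik}\|\le\sqrt{B\rho}\qquad\text{for every } k. \tag{4}$$

Each round then uses energy at most $B\rho\le n\rho$, so the power constraint holds.

The $B$ samples of receiver $j$ in round $k$ differ from the ideal values $F_j(x_k)$ by two terms. The channel mismatch has norm at most $\sqrt B$, by (3) and (4). The noise is independent of the schedule, so it has norm at most $2\sqrt B$ with probability tending to $1$.

At each position the receiver applies (1) and divides by $Lc^Q_{ji}$. It thereby obtains $\mathbf s_{ji}$ with an error of norm at most $\gamma\sqrt B$, where

$$\gamma=\frac{3}{La}\max_{j,i}\sum_k|u_{jik}|$$

is independent of $\rho$ and $n$.

As the codebook, take a maximal subset of the ball of radius $\alpha\sqrt{B\rho}$ in $\mathbb C^B$ with pairwise distances greater than $2\gamma\sqrt B$. Nearest-codeword decoding is then correct for all messages with probability tending to $1$. By maximality, the balls of radius $2\gamma\sqrt B$ about the codewords cover the large ball. Comparing volumes, there are at least $(\alpha^2\rho/4\gamma^2)^B$ codewords.

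We used $nT$ slots. So for large $\rho$, all $MN$ messages simultaneously achieve the rate

$$\frac{(1-\varepsilon)^2}{T}\,\log\frac{\alpha^2\rho}{4\gamma^2}.$$

Since $\varepsilon$ was arbitrary, $\liminf_{\rho\to\infty} C(\rho)/\log\rho\ge MN/T$. ∎

## 4. The converse

Take a code of length $n$ with rates $R_{ji}$ and error probability $P_e$. Fix a transmitter $m$ and a receiver $r$. Let $S$ be the set of messages that leave $m$ or go to $r$.

Give an observer the channel matrices, all messages outside $S$, and the signal

$$U(t)=\sum_iH_{ri}(t)X_i(t)+\frac ab\,Z(t),$$

where the $Z(t)$ are independent standard complex Gaussians.

The observer adds independent noise to bring the noise variance up to $1$, and runs the decoder of receiver $r$. If this succeeds, it knows every message of every transmitter $i\ne m$, and hence the signals $X_i$ for $i\neq m$. For each $j\ne r$ it can then form, slot by slot,

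$$\frac{H_{jm}}{H_{rm}}\Big(U-\sum_{i\ne m}H_{ri}X_i\Big)+\sum_{i\ne m}H_{ji}X_i=\sum_iH_{ji}X_i+\frac{aH_{jm}}{bH_{rm}}\,Z .$$

The noise here has variance at most $1$. The observer again brings it up to $1$, and runs the decoder of receiver $j$.

When formed from the true $X_i$, each simulated output has the same joint law with the messages and the channel as the real output. By the union bound, the observer recovers all of $S$ with error probability at most $NP_e$.

The signal part of $U$ has average power at most $Mb^2\rho$. Fano's inequality and the Gaussian maximum-entropy bound therefore show that achievable rates satisfy

$$\sum_{W_{ji}\in S}R_{ji}\le\log\big(1+Mb^4\rho/a^2\big).$$

Sum over the $MN$ pairs $(m,r)$. Each message is counted exactly $T$ times, so

$$C(\rho)\le\frac{MN}{T}\log\big(1+Mb^4\rho/a^2\big). \tag{5}$$

This completes the proof of Theorem 1. ∎

## 5. Supplement: proof of Theorem 2

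The bound (5) used only $a\le|H_{ji}|\le b$, so we need only achievability. To avoid the idle slots of Section 3, we let the channel choose the nodes.

If $M=N=1$, the rate $\log(1+a^2\rho)$ is achievable, so assume $MN>1$. Fix a large $\rho$. Below, $K$ denotes positive constants that depend only on $M,N,a,b,\beta$ and may change from line to line.

**Coordinates.** For a channel matrix $h$, put

$$x=\frac{a}{2h_{11}}-2,\qquad c_{ji}=(x+i+j)\,h_{ji}.$$

Then $a/(2b)\le|x+2|\le1/2$. Hence all $|x+i+j|$ and $|c_{ji}|$ lie in $[1/K,K]$, and any two values of $x$ differ by at most $1$.

Since $c_{11}=a/2$, we regard $c$ as a point of $\mathbb C^{MN-1}$. The inverse map $h_{ji}=c_{ji}/(x+i+j)$ has bounded Jacobian. So, given the past, $(x(t),c(t))$ has a density at most $K$, supported in a fixed bounded set.

**The scheme.** Partition the range of $c$ into finitely many cells, say $J$, of diameter at most $\rho^{-1/2}$. Use $BT$ slots. Within each cell, cut the slots, as they arrive, into consecutive blocks of $T$. Number all the blocks by starting time. At least $B$ blocks start, and at most $J$ are left unfinished.

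Block $r\le B$ carries position $r$ of the codewords: in each of its slots, transmitter $i$ sends $f_i(x(t))$. Later blocks are idle.

Draw all symbols of all $MN$ codebooks independently and uniformly from a disc $D$ centred at $0$. Choose its area $|D|=\rho/K$ so that $\sum_i|f_i(x(t))|\le\sqrt\rho$ always holds. This meets the power constraint.

**The errors.** In a finished block $r$, the values $x_1,\dots,x_T$ of $x(t)$ are almost surely nodes. Put

$$\Delta_r=\prod_{k<l}|x_k-x_l| .$$

By (2), $|u_{jik}|\le K/\Delta_r$. Receiver $j$ applies (1), with $c$ taken from the first slot of the block, and divides by $c_{ji}$ to get an estimate $\hat s_{ji}(r)$. The channel mismatch adds at most $K$ to each sample, and the total noise energy is at most $2BT$ with probability tending to $1$ as $B\to\infty$. On that event,

$$\sum_{r\le B\ \text{finished}}\Delta_r^2\,\big|\hat s_{ji}(r)-s_{ji}(r)\big|^2\le KB. \tag{6}$$

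Let $E$ be the set of all words in $D^B$ that satisfy (6) in place of $\mathbf s_{ji}$. The receiver knows $E$. A ball of radius $R$ in $\mathbb C^d$ has volume $(\pi R^2)^d/d!\le e^{\pi R^2}$, so

$$\operatorname{vol}E\le(1+|D|)^J\,e^{KB}\prod_{r\le B\ \text{finished}}\Delta_r^{-2}. \tag{7}$$

**The nodes are rarely close.** Let

$$\xi_t=\sum_y\ln\frac1{|x(t)-y|}\ \ge 0,$$

where $y$ runs over the values of $x$ in the earlier slots of the block containing $t$. Given the past, each cell has a fixed list of fewer than $T$ such values. Integrating first over $x$ and then over the bounded range of $c$ gives

$$\mathbb E[\xi_t^2\mid\text{past}]\le K\int_{|w|\le1}(\ln|w|)^2\,dw\le K .$$

So the conditional means $\mathbb E[\xi_t\mid\text{past}]$ are at most $K$. The differences $\xi_t-\mathbb E[\xi_t\mid\text{past}]$ are uncorrelated and have variance at most $K$. By Chebyshev's inequality, with probability tending to $1$,

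$$\sum_{r\le B\ \text{finished}}\ln\frac1{\Delta_r}\le\sum_{t=1}^{BT}\xi_t\le KB. \tag{8}$$

**Decoding.** Neither $J$ nor $|D|$ depends on $B$. By (6)–(8) there is therefore a constant $K_1$, independent of $\rho$, such that with probability tending to $1$ the set $E$ contains the transmitted codeword and has volume at most $e^{K_1B}$. The receiver outputs the codeword in $E$, if there is exactly one.

The other codewords of this message are uniform on $D^B$ and independent of $E$. With $\lfloor(|D|e^{-K_1-1})^B\rfloor$ codewords, the error probability is thus at most $e^{-B}+o(1)$. Take a union bound over the $MN$ messages and fix good codebooks. Every message achieves the rate $\frac1T\log\rho-K$. Together with (5), this proves Theorem 2. ∎

**Remark.** As in other ergodic alignment schemes, matched slots may be far apart, and the code length needed grows with $\rho$. This does not affect capacity, which is defined by letting the length tend to infinity at fixed $\rho$. We claim no improvement in delay.
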